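# Giant component and discontinuous entropy transition of the resonant Fock graph in slowly varying interacting chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** For fermions in the potential $h_i=h\cos(2\pi\beta i^n+\phi)$ with random interactions $V_{ij}/|i-j|^\alpha$, enumeration at $L\le18$ found no giant component in the resonant Fock graph at the forward-branching scale $h\propto L^{2-n}$ [1]. We prove this as $L\to\infty$ and determine where the graph does percolate. For $0<\alpha<1$ and $n\le1/2$ there are two further scales. The entropy density of a typical component rises from $0$ to $\ln2$ at $h=L^{2-n-\alpha+o(1)}$, where a vanishing fraction of the bonds is resonant. For $\alpha>2n/(1+2n)$ we obtain this threshold with its exact constant and prove that the entropy density jumps there. A giant component exists if and only if $h=O(L^{1-\alpha})$, and its limiting weight is an explicit product of binomial factors. The mechanism is a hierarchy in which mobile bonds steer the Hartree field of distant bonds into resonance. For $\alpha>1$ the entropy threshold is instead $h\asymp L^{1-n}$. These are statements about connectivity, and they do not establish a localization transition.

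## I. Introduction

Many-body localization can be formulated as a hopping problem in Fock space [3,4]. Keeping only the hops whose amplitude exceeds their energy cost gives a classical graph, whose percolation serves as a proxy for delocalization [5–7]. Roy, Logan and Chalker solved this problem for a short-range Ising chain [5]. Power-law interactions make it nonlocal. They couple distant resonances [8,9], and each hop shifts the detuning of all others, an effect known as spectral diffusion [10,11].

Slowly varying potentials [12,13],

$$h_i=h\cos(2\pi\beta i^n+\phi),\qquad 0<n<1, \tag{1}$$

concentrate the resonances at their turning points. They have been studied numerically with short-range interactions [14] and with random power-law interactions [15].

For the latter model, Prasad [1,2] derived the number of resonant bonds, $N_0\simeq t_0L^{2-n}/[\pi^2\beta n(2-n)h]$. It places order-one forward branching at $h_{\rm FB}\propto L^{2-n}$. Enumeration at $n=1/2$ and $L\le18$ showed no giant component on that scale. Reference [1] leaves the thermodynamic limit open, offers as a hypothesis that the components are small hypercubes, and does not locate a percolation threshold.

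This paper answers these three questions. A rough count explains the new scales. By choosing which of $N$ distant bonds to flip, one can shift a given detuning by about $NVL^{-\alpha}$. The typical bare detuning is $hL^{n-1}$, so such a shift brings about $NVL^{2-n-\alpha}/h$ bonds within reach. These bonds can then steer others, and the process runs away when $h\lesssim VL^{2-n-\alpha}$. Once the bulk is mobile, the available shift is of order $VL^{1-\alpha}$. It must exceed $h$ to unlock the first bonds of the chain.

The difficulty is that steering one bond can detune the bonds used to steer it. We control this by an induction that reveals the couplings a few rows at a time. Several ingredients have precedents. Activation of one resonance by others is the idea of Ref. [10], where shifts add with random signs; here their signs are chosen. Frozen degrees of freedom control the transition in Ref. [5]. Nested moves and bootstrap growth are standard for kinetically constrained models [16,17], and Sec. V uses canonical paths [18].

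## II. Microscopic model and scope

### A. The resonant Fock graph

The model of Ref. [1] is the half-filled open chain

$$H=-t_0\sum_i(c_i^\dagger c_{i+1}+{\rm h.c.})+\sum_ih_in_i+\sum_{i<j}U_{ij}n_in_j,\qquad U_{ij}=\frac{V_{ij}}{|i-j|^\alpha},$$

with independent $V_{ij}=V_{ji}$ uniform on $[-V,V]$. We set $t_0=1$ and fix $V>0$, $\alpha>0$ and $0<\beta<1$. The amplitude $h>0$ may depend on $L$.

Bond $a$ joins sites $a$ and $a+1$. Exchanging their occupations turns a configuration $S$ into $S_a$. The detuning is

$$\Delta_a(S)=\delta_a+\eta_a(S),\qquad \delta_a=h_{a+1}-h_a,\qquad \eta_a(S)=\sum_{j\ne a,a+1}w_{aj}n_j, \tag{2}$$

where $w_{aj}=U_{a+1,j}-U_{aj}$. A bond is *flippable* if $n_a\ne n_{a+1}$, *resonant* if $|\Delta_a|<1$, and *active* if it is both. The graph has $N_F=\binom L{L/2}$ vertices, and it joins $S$ to $S_a$ whenever $a$ is active.

We write $S\sim S'$ for connected configurations, $\mathcal C(S)$ for the component of $S$, and $S_{\max}$ for the largest component size. For uniformly drawn $S$, the entropy density is

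$$\Sigma=L^{-1}\ln|\mathcal C(S)|.$$

Limits are taken as $L\to\infty$, in probability over the couplings and $S$. The phase $\phi$ is arbitrary and fixed, except in Theorem 3(a).

### B. Results

Define $\bar\alpha=\max(\alpha,1/2)$ and $d_a=|\delta_a|/h$. The numbers $d_a$ do not depend on $h$ or $L$, and $d_a\to0$ as $a\to\infty$. Put

$$M_L=4V\sum_{j=1}^Lj^{-\alpha},\qquad h_G=\frac{VL^{1-\alpha}}{3(1-\alpha)}\quad(\alpha<1). \tag{3}$$

Every Hartree shift obeys $|\eta_a|\le M_L$.

**Theorem 1 (giant component).**

(a) For any $\alpha$, if $h/M_L\to\infty$, then $S_{\max}/N_F\to0$.

(b) Let $\alpha<1$ and $2n-1<\bar\alpha$. Suppose $h/h_G\to\lambda<\infty$, with $\lambda d_a\ne1$ for all $a$. Let $a_1<\dots<a_k$ be the bonds with $\lambda d_a>1$, and put $\ell_i=a_i-a_{i-1}$ with $a_0=0$. Then

$$\frac{S_{\max}}{N_F}\longrightarrow\prod_{i=1}^k2^{-\ell_i}\binom{\ell_i}{\lfloor\ell_i/2\rfloor}. \tag{4}$$

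In particular, one component contains almost all configurations when $\lambda\max_ad_a<1$. The hypothesis $2n-1<\bar\alpha$ holds for every $\alpha$ if $n<3/4$.

For $\alpha<1$, the entropy threshold involves the operator

$$\mathcal Kf(x)=\int_0^1|x-y|^{-\alpha}y^{1-n}f(y)\,dy$$

on $C[0,1]$. It is compact and maps nonzero nonnegative functions to strictly positive ones. By the Krein–Rutman theorem [19], its spectral radius $\kappa>0$ is an eigenvalue with a strictly positive eigenfunction $u$. Normalize it by $\max_yy^{1-n}u(y)=\pi/2$, and set

$$h_c=\frac{\kappa V}{3\pi^2\beta n}\,L^{2-n-\alpha},\qquad g=\frac{h_c}h. \tag{5}$$

With $P(v)=(2/\pi)\arcsin\min(1,v)$, define

$$T_gf(x)=\frac{\pi g}{2\kappa}\int_0^1\frac{P\big(y^{1-n}f(y)\big)}{|x-y|^\alpha}\,dy,\qquad \mu[f]=\int_0^1P\big(y^{1-n}f(y)\big)\,dy.$$

The map $T_g$ is monotone. Since $P(v)\ge2v/\pi$ on $[0,\pi/2]$ and $P(v)=2v/\pi+O(v^3)$,

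$$gzu\le T_g(zu)\le g(1+Cz^2)zu\qquad(0<z\le1). \tag{6}$$

For $g\ge1$ the iterates $T_g^ku$ are bounded and increase to a continuous fixed point $f_g$. The function $s(g)=\mu[f_g]\ln2$ is nondecreasing, with $s(1)>0$ and $s(\infty)=\ln2$.

**Theorem 2 (entropy transition).** Let $\alpha<1$.

(a) If $\limsup g<1$, then $\Sigma\to0$.

(b) If $\alpha>\alpha_n\equiv\max\{n,\,2n/(1+2n)\}$ and $g>1$ is fixed, then

$$s(g^-)-o(1)\le\Sigma\le s(g^+)+o(1).$$

Thus $\Sigma\to s(g)$ for all but countably many $g>1$, and the entropy density jumps at $h_c$ from $0$ to at least $s(1)$.

(c) If $n\le\bar\alpha$ and $g\ge L^\epsilon$ for some $\epsilon>0$, then $\Sigma\to\ln2$.

**Theorem 3 (forward branching and shorter range).**

(a) Let $h\ge cL^{2-n}$, with $\alpha$ arbitrary and $\phi$ uniformly random. With probability tending to one, $\mathcal C(S)$ is the hypercube generated by the active bonds of $S$. The mean number of these bonds is bounded.

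(b) If $h/(M_LL^{1-n})\to\infty$, then $\ln S_{\max}=o(L)$. If $\alpha>1$ and $h=O(L^{1-n})$, then $\Sigma$ is bounded away from zero with probability tending to one.

### C. Conventions

The positive constants $c,C$ may depend on all fixed parameters but not on $L$. An event has *overwhelming probability* if it fails with probability at most $\exp(-L^c)$.

We use Hoeffding's inequality [20]. For independent centered variables with $|X_i|\le b_i$,

$$\Pr\Big(\Big|\sum X_i\Big|\ge x\Big)\le2\exp\Big(-x^2\big/2\sum b_i^2\Big).$$

The corresponding bound also holds for sampling without replacement.

The bare detuning at the right end of the chain and the Hartree width have the scales

$$\mathcal A=2\pi\beta nhL^{n-1},\qquad \sigma=c_0V\Big(\sum_{j\le L}j^{-2\alpha}\Big)^{1/2},$$

where $c_0>0$ is fixed in Appendix B. Thus $\sigma=L^{\bar\alpha-\alpha+o(1)}$ and $\sigma\ge cL^{\bar\alpha-\alpha}$. Equation (5) gives

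$$\mathcal A\,T_gf(x)=\frac{VL^{1-\alpha}}3\int_0^1\frac{P\big(y^{1-n}f(y)\big)}{|x-y|^\alpha}\,dy. \tag{7}$$

We cut the chain into *blocks* of $m=\lceil L^{\nu/2}\rceil$ sites, ignoring a remainder. The small constant $\nu>0$ is chosen in Sec. IV D.

## III. Frozen bonds and upper bounds

### A. The comb average

For continuous $f>0$, let

$$B[f]=\{b:|\delta_b|\le\mathcal Af(b/L)\},$$

and let $\bar B[f]$ be the set of sites on these bonds. Let $\mathcal Q_\rho[f]$ be the family of blocks in $[\rho L,(1-\rho)L]$ whose internal bonds all belong to $B[f]$. Appendix A proves the following lemma.

**Lemma 1.** Fix $f$ and $\epsilon>0$. In (ii) and (iii), assume $\alpha<1$.

(i) $|\bar B[f]|=\mu[f]L+o(L)$, and $\mathcal Q_\rho[f]$ covers at least $(\mu[f]-2\rho-o(1))L$ sites.

(ii) Uniformly in $a$,

$$\frac V3\sum_{j\in\bar B[f],\,j\ne a}|a-j|^{-\alpha}\le\mathcal AT_gf(a/L)+o(L^{1-\alpha}).$$

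(iii) There is $\rho>0$ such that, for large $L$, all $a$, and all $z$ with $\min(1,z)\ge L^{n-1}m\ln L$,

$$\frac V3\sum_Qm\,{\rm dist}(a,Q)^{-\alpha}\ge(1-\epsilon)\,\mathcal AT_g(zf)(a/L).$$

The sum runs over the blocks of $\mathcal Q_\rho[zf]$ at distance at least $\rho L$ from $a$.

### B. Frozen bonds

A bond is *frozen* if it is active in no configuration. The particle number to its left is then constant on each component.

Suppose that fixed bonds $a_1<\dots<a_k$ are frozen. Each component lies in a *sector*, specified by the particle numbers of the segments between these bonds. The first $a_k$ occupations become independent fair bits as $L\to\infty$. The largest sector therefore has limiting weight equal to the product in Eq. (4), which is at most $2^{-k}$.

If $h/M_L\to\infty$, every fixed bond with $d_a>0$ is eventually frozen. There are infinitely many such bonds, which proves Theorem 1(a).

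For $\alpha<1$ we need a sharper bound. The difference $Y$ of two independent couplings has positive and negative parts of mean $\mathbb EY_\pm=V/3$. Hence

$$\mathbb E(w_{aj})_\pm=\tfrac V3|a-j|^{-\alpha}\big[1+O(|a-j|^{-1})\big].$$

For a deterministic set of sites $X$, apply Hoeffding's inequality to $\sum_{j\in X}(w_{aj})_\pm$. With probability tending to one, simultaneously for all $a$ and all configurations,

$$\Big|\sum_{j\in X}w_{aj}n_j\Big|\le\frac V3\sum_{j\in X}|a-j|^{-\alpha}+\sigma\ln L. \tag{8}$$

Both sums omit $j=a,a+1$, and $\sigma\ln L=o(L^{1-\alpha})$.

Taking $X$ to be the whole chain gives $\max_S|\eta_a(S)|\le(1+o(1))h_G$ for fixed $a$. So the bonds with $\lambda d_a>1$ in Theorem 1(b) are frozen, and Eq. (4) is an upper bound.

### C. A barrier for the typical component

**Lemma 2.** Let $\alpha<1$ and let $g$ be bounded. If $T_gf\le(1-\epsilon)f$ for a fixed continuous $f>0$, then $\Sigma\le\mu[f]\ln2+o(1)$.

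*Proof.* The configuration $S$ is independent of the couplings. With probability tending to one, the sites outside $\bar B[f]$ therefore contribute at most $\sigma\ln L$ to every $|\eta_a(S)|$.

Follow a path from $S$ up to its first attempt to use a bond $a\notin B[f]$. The configuration still agrees with $S$ outside $\bar B[f]$. Equation (8) and Lemma 1(ii) give

$$|\Delta_a|\ge\mathcal A(f-T_gf)(a/L)-o(L^{1-\alpha})>1,$$

because $\mathcal A\ge cL^{1-\alpha}$ for bounded $g$. The bond is not active, so $|\mathcal C(S)|\le2^{|\bar B[f]|}$. ∎

If $\limsup g<1$, Eq. (6) allows $f=zu$ with arbitrarily small $z$. This proves Theorem 2(a).

If $g>1$ is fixed and $g''>g$, then $T_gf_{g''}=(g/g'')f_{g''}$. This proves the upper bound in Theorem 2(b).

## IV. Steering the Hartree field

Throughout this section and the next, $\alpha<1$.

### A. Mobile bonds

Let $r_0=\lfloor\ln^2L\rfloor$ and $0\le r\le r_0$. Call $S$ *$r$-balanced* if every block contains $m/2$ particles up to an error of $m^{2/3}+r$. A uniform configuration is $0$-balanced with overwhelming probability.

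**Definition.** A bond $a$ is *$r$-mobile* if

$$\Pr(S\not\sim S_a)\le L^{-2r-10}$$

for every $r$-balanced $S$, every set $R$ of at most $r$ sites disjoint from $a$, and every prescribed value of the couplings with an endpoint in $R$. The probability is over the remaining couplings.

The set $R$ records the rows already revealed. The connecting path may be long, and $a$ need not be resonant in $S$. An $r$-mobile bond is $r'$-mobile for all $r'\le r$. In this setting Hoeffding's inequality gives, with overwhelming probability,

$$|\eta_a(S)|\le\sigma m, \tag{9}$$

since the prescribed couplings contribute at most $2Vr_0$.

### B. The steering step

**Lemma 3.** Fix $f$ and $0<\epsilon<1/3$, and take $\rho$ from Lemma 1(iii). Let

$$\min(1,z)\ge m\ln L\,\max\big(L^{n-1},\,\sigma L^{\alpha-1}\big). \tag{10}$$

For large $L$, if the internal bonds of $\mathcal Q_\rho[zf]$ are $(r+2)$-mobile, then all bonds of $B[(1-3\epsilon)T_g(zf)]$ are $r$-mobile.

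*Proof.* Fix such a bond $a$, together with $S$, $R$ and the prescribed couplings. Write $\Gamma=\mathcal AT_g(zf)(a/L)$. Equations (7) and (10) give $\sigma m=o(\Gamma)$. By Eq. (9), we may assume $|\Delta_a(S)|\le(1-2\epsilon)\Gamma$. We treat $\Delta_a(S)\ge1$; the negative case is symmetric, and the resonant case is trivial.

Reveal the couplings with an endpoint in $\{a,a+1\}$. Consider a block $Q\in\mathcal Q_\rho[zf]$ that avoids $R$ and lies at distance at least $\rho L$ from $a$. On this block,

$$w_{aj}={\rm dist}(a,Q)^{-\alpha}\,[Y_j+O(m/L)],\qquad Y_j=V_{a+1,j}-V_{aj}.$$

The $Y_j$ are independent. With overwhelming probability, in all these blocks,

$$\sum_{j\in Q}Y_jn_j=O(m^{2/3}),\qquad\sum_{j\in Q}(Y_j)_-=\frac{Vm}3+O(m^{2/3}),$$

and $m/2+O(m^{2/3})$ of the $Y_j$ are negative. Moving the particles of $Q$ to the sites with the smallest $Y_j$ therefore lowers $\Delta_a$ by $(1-o(1))(V/3)\,m\,{\rm dist}(a,Q)^{-\alpha}$.

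By Lemma 1(iii), doing this in all these blocks lowers $\Delta_a$ by at least $(1-\epsilon-o(1))\Gamma$. The blocks omitted because they meet $R$ account for only $O(r_0mL^{-\alpha})=o(\Gamma)$.

Carry out the rearrangement by at most $L^2$ nearest-neighbor exchanges inside blocks. Each changes $\Delta_a$ by $O(L^{-\alpha})$, so the detuning cannot skip the resonance window. We obtain a sequence $S=S^0,\dots,S^p$ with $|\Delta_a(S^p)|<1$. Consider the chain

$$S^0\to\dots\to S^p\to S^p_a\to\dots\to S^0_a. \tag{11}$$

Its middle step is an edge of the graph. Every other step exchanges an $(r+2)$-mobile bond disjoint from $R'=R\cup\{a,a+1\}$.

All configurations in Eq. (11) are $(r+2)$-balanced, and they are determined by the couplings with an endpoint in $R'$. Conditional on those couplings, the definition of mobility applies to each step. The total failure probability is at most

$$2L^2L^{-2r-14}+\exp(-L^c)\le L^{-2r-10}.\qquad∎$$

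### C. Starting from resonant bonds

Lemma 3 needs a supply of mobile bonds. We now construct one from bonds that are resonant only with some probability.

**Lemma 4.** Let $|\delta_a|\le\sigma L^\nu/2$. Suppose an interval of $\ell$ sites contains $a$ and at least $\sigma\ell^\alpha L^{2\nu}$ blocks whose internal bonds all satisfy $|\delta_b|\le\sigma$. Then $a$ is $r_0$-mobile for large $L$.

*Proof.* Fix $S$, $R$ and the prescribed couplings, with $a$ flippable.

*Step 1: the steering bonds.* Discard the blocks within distance $m$ of $R$ or $a$, and keep every second remaining block. Each has density between $0.4$ and $0.6$, so it contains one of the patterns $110$, $011$, $101$. Choose in it a flippable bond with an occupied neighboring site.

This gives a set $D$ of $N\ge\sigma\ell^\alpha L^{2\nu}/3$ bonds, separated by at least $m$. Our configurations will differ from $S$ only by flips in $D\cup\{a\}$, so these bonds stay flippable.

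Let $Z$ be the set of sites outside $R$, $a$ and $D$. For $e\in D$, write

$$\Delta_e=\delta_e+\xi_e+\chi_e,\qquad\xi_e=\sum_{j\in Z}w_{ej}n_j,$$

so that $\chi_e$ is the field of the sites outside $Z$. The $\xi_e$ are unchanged by our flips. They involve disjoint sets of couplings and are therefore independent. Appendix B shows that

$$\Pr(|x+\xi_e|\le E/2)\ge c\min(1,E/\sigma)\qquad\text{for }|x|\le2\sigma. \tag{12}$$

Define $E_0=1/2$ and $E_{k+1}=L^\nu\min(E_k,\sigma)$. Then $E_K=\sigma L^\nu$ for some $K=O(1/\nu)$. Split $D$ into nearly equal classes $D_0,\dots,D_{K-1}$, and put $D_K=\{a\}$.

*Step 2: the couplings within $D\cup\{a\}$.* Two properties hold with overwhelming probability.

(P1) For every $b\in D_{k+1}$ and either sign, there are at least $cN$ bonds $e\in D_k$ whose flip from their orientation in $S$ shifts $\Delta_b$ by at least $2V\ell^{-\alpha}$ with that sign.

Indeed, the shift is $\pm(U_{b+1,e+1}-U_{b,e+1}-U_{b+1,e}+U_{be})$. With probability at least $4^{-4}$, each of the four terms contributes at least $V\ell^{-\alpha}/2$ with the required sign. These events are independent for different $e$.

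(P2) Let $\chi_e^<(\tau)$ and $\chi_e^>(\tau)$ be the fields on $e$ from the bonds of $D\cup\{a\}$ to its left and right, when these have orientations $\tau$. For all $\tau$,

$$\sum_{e\in D}\big(|\chi^<_e(\tau)|+|\chi^>_e(\tau)|\big)\le CN\sigma m^{-\alpha}.$$

To prove this, fix $\tau$ and signs $\varepsilon_e$. Each coupling occurs at most once in $\sum_e\varepsilon_e\chi^<_e(\tau)$, and the squared amplitudes sum to at most $CN\sigma^2m^{-2\alpha}$. Hoeffding's inequality bounds this sum by $C'N\sigma m^{-\alpha}$ except with probability $\exp(-3N)$. Take a union bound over the $2^{2N+1}$ choices of $\tau$ and signs. The same argument applies to $\chi^>$.

*Step 3: induction over the classes.* Let $\mathcal F_k$ be the information in all couplings except those joining $Z$ to $D_0\cup\dots\cup D_{k-1}$. Thus $\mathcal F_{k+1}\subset\mathcal F_k$. Properties (P1) and (P2) are determined by $\mathcal F_K$, and we assume them.

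We claim the following. Let $S'$ and $b\in D_k$ be determined by $\mathcal F_k$. Suppose $S'$ differs from $S$ only by flips in $D_k\cup\dots\cup D_K$, and $|\Delta_b(S')|\le E_k$. Then

$$\Pr(S'\not\sim S'_b\mid\mathcal F_k)\le p_k,\qquad p_0=0,\quad p_{k+1}=2Lp_k+\exp(-L^c). \tag{13}$$

For $k=0$ the bond $b$ is active, so the claim holds. For the step to $k+1$, suppose that $1\le\Delta_b(S')\le E_{k+1}$; the negative case is symmetric. The class $D_k$ still has its original orientations.

Scan from left to right the bonds $e\in D_k$ that lower $\Delta_b$ as in (P1). At each one, reveal $\xi_e$, and flip $e$ if its current detuning satisfies $|\Delta_e|\le E_k/2$.

When $e$ is inspected, the bonds to its left have their end-of-scan orientations. Those to its right have their start-of-scan orientations. The sites of $R$ contribute at most $2Vr_0m^{-\alpha}=o(\sigma)$ to $\chi_e$. By (P2), whatever the outcome of the scan, only $o(N)$ inspections have $|\chi_e|>\sigma$.

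The value of $\chi_e$ is known before $\xi_e$ is revealed. By Eq. (12), at least $cN$ inspections each produce a flip with conditional probability at least $c\min(1,E_k/\sigma)$. The number of flips therefore dominates a binomial variable whose mean is at least $cN\min(1,E_k/\sigma)\ge cL^{2\nu}$. With overwhelming probability it exceeds half that mean, and the scan lowers $\Delta_b$ by at least

$$cN\ell^{-\alpha}\min(1,E_k/\sigma)\ge cL^{2\nu}\min(\sigma,E_k)>E_{k+1}.$$

Each flip changes $\Delta_b$ by at most $4Vm^{-\alpha}<1$. Stop when $b$ first becomes resonant, flip $b$, and undo the scan, as in Eq. (11).

Flipping $b$ changes each $\Delta_e$ by at most $4Vm^{-\alpha}$. All steps on $D_k$, forward and backward, thus have $|\Delta_e|\le E_k$. There are at most $2L$ of them, and they are determined by $\mathcal F_k$. The claim for $k$ applies to each, which proves Eq. (13).

Finally, Eq. (9) gives $|\Delta_a(S)|\le E_K$ with overwhelming probability. Since $K$ is bounded, $S\sim S_a$ with overwhelming probability. ∎

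### D. The bootstrap

**Lemma 5.** Assume one of the following.

(G) $h\le L^{-\epsilon_0}\min\big(L^{2-n-\alpha},\,L^{2-2n+\bar\alpha-\alpha}\big)$ for some $\epsilon_0>0$.

(L) $\alpha>\alpha_n$, and $g>1$ is fixed.

If $\nu$ is small enough, then for every fixed $k$ and every fixed $g'$ with $1<g'<\liminf g$, all bonds of $B[T_{g'}^ku]$ are $\lfloor r_0/2\rfloor$-mobile for large $L$.

*Proof.* Fix $\rho>0$ and put $W=\sigma L^{1-n}/\mathcal A$. Around each turning point in $[\rho L/2,L]$, the condition $|\delta_b|\le\sigma$ holds on a run of length $\asymp\min(W,L^{1-n})$; see Appendix A. We first show that Lemma 4 applies to every $a\in[\rho L,(1-\rho)L]$ with $|\delta_a|\le\sigma L^\nu/2$.

In case (G), $W\ge cL^{\epsilon_0}\gg m$. Take $\ell=L$. The runs contain $N'\ge c(L/m)\min(1,\sigma/\mathcal A)$ blocks, so

$$\frac{N'}{\sigma\ell^\alpha}\ge\frac cm\min\big(L^{1-\bar\alpha-o(1)},L^{\epsilon_0}\big)\ge L^{2\nu}$$

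for small $\nu$.

In case (L), $\mathcal A\asymp L^{1-\alpha}\gg\sigma L^\nu$ and $W=L^{\bar\alpha-n+o(1)}$. The bond $a$ lies within $CWL^\nu$ of a turning point. Use that run alone, with $\ell=CWL^\nu$ and $N'\ge cW/m$. Then

$$\frac{N'}{\sigma\ell^\alpha}\ge\frac{cW^{1-\alpha}}{\sigma mL^\nu}=L^{\gamma-3\nu/2+o(1)},\qquad\gamma=\alpha(1-\bar\alpha)-n(1-\alpha).$$

The condition $\gamma>0$ is equivalent to $\alpha>\alpha_n$, so Lemma 4 again applies for small $\nu$.

In both cases the internal bonds of $\mathcal Q_\rho[z_0u]$ are $r_0$-mobile, where

$$z_0=\min\{1,\ \sigma L^\nu/(2\mathcal A\max u)\}.$$

This $z_0$ satisfies Eq. (10) for small $\nu$, because $W\ge c$ and $\mathcal A\le CL^{1-\alpha}$.

Choose $\epsilon$ with $(1-3\epsilon)g\ge g'$ for large $L$, and take $\rho$ as in Lemma 3 for $f=u$. By Eq. (6), each use of Lemma 3 passes from $zu$ to $g'zu$, as long as $z\le1$. After $O(\ln L)$ steps it reaches $u$, and $k$ further steps reach $T^k_{g'}u$. The index $r$ has decreased by $O(\ln L)<r_0/2$. ∎

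## V. The giant component and the entropy transition

### A. From mobile bonds to components

**Lemma 6.** Take a deterministic family of disjoint intervals whose internal bonds are $0$-mobile. Let $\mathcal O(S)$ be the set of configurations obtained from $S$ by permuting sites within these intervals. Then

$$|\mathcal C(S)\cap\mathcal O(S)|/|\mathcal O(S)|\to1.$$

*Proof.* Draw such a permutation $\pi$ uniformly, independently of $S$ and the couplings. Write it as a product of at most $L^2$ adjacent transpositions within the intervals. Given $\pi$, each intermediate configuration is uniform at half filling and independent of the couplings. Therefore

$$\Pr(S\not\sim\pi S)\le L^2\big[L^{-10}+\exp(-L^c)\big]\to0.$$

Given $S$, the configuration $\pi S$ is uniform on $\mathcal O(S)$. Markov's inequality completes the proof. ∎

### B. The entropy density

Apply Lemma 6 to the blocks of $\mathcal Q_\rho[f]$ with $f=T^k_{g'}u$. For $0$-balanced $S$, each block has $2^{(1-o(1))m}$ arrangements. Lemmas 1(i) and 5 give

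$$\Sigma\ge\big(\mu[T^k_{g'}u]-2\rho\big)\ln2-o(1).$$

Letting $\rho\to0$ and $k\to\infty$ yields $\Sigma\ge s(g')-o(1)$.

Under (L), let $g'\uparrow g$. This completes the proof of Theorem 2(b).

The hypotheses of Theorem 2(c) imply (G) and $g\to\infty$. Letting $g'\to\infty$ proves that part.

### C. The weight of the giant component

The hypotheses of Theorem 1(b) also imply (G) and $g\to\infty$. Since $T_{g'}u\ge cg'$, Lemma 5 makes the bonds of $B[F]$ mobile for every constant $F$. As $F\to\infty$, uniformly in $x$,

$$\int_0^1\frac{P(Fy^{1-n})}{|x-y|^\alpha}\,dy\longrightarrow\frac{x^{1-\alpha}+(1-x)^{1-\alpha}}{1-\alpha}\ge\frac1{1-\alpha}.$$

Use Eq. (7) and apply Lemma 3 once more. For every $\epsilon>0$, all bonds with $|\delta_a|\le(1-4\epsilon)h_G$ are $0$-mobile.

Because $d_a\to0$, the supremum of $\lambda d_a$ over $a\notin\{a_1,\dots,a_k\}$ is below one. All these bonds are therefore $0$-mobile.

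Apply Lemma 6 to the segments cut out by $a_1,\dots,a_k$. The sets $\mathcal O(S)$ are now the sectors of Sec. III B. There are finitely many sectors, each of positive limiting weight. In each, one component contains all but a vanishing fraction of the configurations. Together with the upper bound of Sec. III B, this proves Eq. (4).

If $\lambda d_a=1$ for some bonds, we may include them among the cuts. The same argument then gives a positive lower bound, so a giant component exists for every finite $\lambda$.

## VI. The forward-branching scale and shorter-range interactions

### A. Components at $h_{\rm FB}$ are hypercubes

Write $\delta_b=-A_b\sin\psi_b$ as in Appendix A. If $h\ge cL^{2-n}$, then $A_b\ge cL$ for all $b$, whereas $|\eta_b|\le M_L=o(L)$. Given $S$ and the couplings, the uniform phase gives $\Delta_b$ a density at most $C/L$ on bounded intervals. In particular, the mean number of resonant bonds is bounded.

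Fix a small $\epsilon>0$. With probability $1-O(\epsilon)$, at most $1/\epsilon$ bonds are resonant, and no $|\Delta_b|$ lies within $\epsilon$ of $1$. Choose $d$ with $4Vd^{-\alpha}<\epsilon^2$.

We claim that, with probability tending to one, there is no pair $a\ne b$ with

$$|a-b|\le d,\qquad|\Delta_a|<1,\qquad|\Delta_b|\le1+4V/\epsilon.$$

Bonds $a\le\rho L$ contribute probability $O(\rho)$, so it suffices to treat $a>\rho L$.

For $\alpha>1/2$, all $|\eta_b|$ are below $\ln L$ with probability tending to one. A pair would then have $|\delta_a|,|\delta_b|\le2\ln L$. This is impossible, since $|\psi_b-\psi_a|\asymp L^{n-1}$ forces $|\delta_b|\ge cL^n$.

For $\alpha\le1/2$, condition on $\phi$, on a balanced $S$, and on the couplings touching $a$. Bond $b$ has a site outside $a$. By Appendix B, the remaining couplings of that site give $\Delta_b$ a density at most $C/\sigma$. The expected number of pairs is $O(1/\sigma)\to0$.

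Now flip any subset of the active bonds. Every detuning moves by at most $4V/\epsilon$, so the bonds within distance $d$ of a resonant bond stay nonresonant. All other detunings, including those of the resonant bonds, move by less than $\epsilon$. The resonant bonds are disjoint, so their flippability is also unchanged.

The set of active bonds is thus the same at every vertex of the hypercube they generate. Letting $\epsilon\to0$ proves Theorem 3(a).

### B. The entropy threshold for $\alpha>1$

A bond can be active only if $|\delta_b|<1+M_L$. If $h/(M_LL^{1-n})\to\infty$, all such bonds lie in $B[z]$ for every constant $z>0$. Lemma 1(i) then gives $\ln S_{\max}=o(L)$.

Now let $\alpha>1$ and $h=O(L^{1-n})$. Choose $d$ with $4V\sum_{j>d}j^{-\alpha}<1/2$. By Lemma 1(i), there are $cL$ disjoint windows of $2d+2$ sites, each centered on a bond with $|\delta_b|<1/2$.

With probability tending to one, a positive fraction of these windows contain exactly one particle, located on the central bond. Such a bond is active whatever happens outside its window. Hence $|\mathcal C(S)|\ge2^{cL}$, which completes the proof of Theorem 3(b).

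## VII. Four distinct field scales and finite-size implications

For $0<\alpha<1$ and $n\le1/2$, the scales are ordered as follows.

| Scale | Order | Meaning |
|---|---|---|
| $h_{\rm FB}$ | $L^{2-n}$ | Order-one branching; typical components are bounded hypercubes |
| $h_{\rm pair}$ | $L^{2-n-\alpha/2}\sqrt{\ln L}$ | Pair-resonance estimate of Refs. [1,2], not rederived here |
| $h_c$ | $L^{2-n-\alpha}$ | Typical components acquire extensive entropy |
| $h_G$ | $L^{1-\alpha}$ | A giant component appears |

Restoring $t_0$, the supply law of Ref. [1] gives

$$N_0(h_c)\simeq\frac{3t_0}{(2-n)\kappa V}\,L^\alpha.$$

Extensive connectivity thus sets in at a resonance count that diverges with $L$, but at vanishing resonance density. Neither $h_c$ nor $h_G$ contains $t_0$. Unlike the amplitude of $h_{\rm FB}$, they do not depend on the width chosen for the resonance window.

The entropy-threshold exponent is $2-n-\alpha$ for $\alpha<1$ and $1-n$ for $\alpha>1$. The value $\alpha=1$ therefore joins the thresholds $1/2$, $2n$ and $2$ of Ref. [1]. It marks the point below which coherent shifts from distant bonds change the connectivity exponent.

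The theorems are asymptotic, and we make no claim about their accuracy at enumerable sizes. The components are the blocks of the Hamiltonian obtained by deleting the nonresonant hops. A connecting path may nevertheless be long and carry a very small quantum amplitude, and the graph omits higher-order resonances. Connectivity therefore does not decide the spectral crossover of Ref. [15].

## VIII. Conclusion

We have proved the absence of a giant component at the forward-branching scale, together with the hypercube hypothesis of Ref. [1] for typical configurations. For $0<\alpha<1$ and $n<3/4$, Eq. (4) locates the giant component and gives its weight. For $\alpha_n<\alpha<1$, the entropy density has a discontinuous transition at the field given by Eq. (5).

Some cases remain open. For $\alpha\le\alpha_n$ with $n\le\bar\alpha$, we have determined the exponent of the entropy threshold but not its constant. For $n>\bar\alpha$ with $\alpha<1$, we have not proved that the bound $h_c$ is attained. At $\alpha=1$ we have only upper bounds: there is no giant component for $h\gg\ln L$, and no extensive entropy for $h\gg L^{1-n}\ln L$.

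## Appendix A: Averaging over the comb

The bare detuning factorizes as $\delta_b=-A_b\sin\psi_b$ [1], with

$$A_b=2h\sin\big(\pi\beta[(b+1)^n-b^n]\big),\qquad\psi_b=\pi\beta[b^n+(b+1)^n]+\phi.$$

Uniformly for $b=yL$ with $y\ge\rho$,

$$A_b=\mathcal Ay^{n-1}[1+o(1)],\qquad\psi_{b+1}-\psi_b=2\pi\beta nb^{n-1}[1+o(1)].$$

Divide this part of the chain into cells in which $\psi_b$ lies within $\pi/2$ of a given multiple of $\pi$. Each cell has length $\asymp L^{1-n}$ and contains one turning point.

In the cell at $y$, the set $B[zf]$ lies between the two runs

$$|\sin\psi_b|\le[1\pm o(1)]\,zy^{1-n}f(y).$$

Up to $O(1)$ bonds, each run fills a fraction $[1+o(1)]P(zy^{1-n}f(y))$ of the cell. Its length is therefore $\asymp L^{1-n}\min(1,z)$. Under the hypothesis of Lemma 1(iii), this is at least $cm\ln L$, so rounding to whole blocks makes a relative error $o(1)$. Summing over cells and letting $\rho\to0$ where needed gives (i).

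On the region $\rho\le y\le1-\rho$, $|y-a/L|\ge\rho$, the sums in (ii) and (iii) are Riemann sums for Eq. (7), with uniform relative error $o(1)$. The omitted sites contribute $O(\rho^{1-\alpha}L^{1-\alpha})$ to the sum in (ii). Letting $\rho\to0$ proves (ii).

For (iii), note that $P(zy^{1-n}f)\le C\min(1,z)$, while the full integral in Eq. (7) is at least $c\min(1,z)$. The omitted region therefore carries a fraction $O(\rho^{1-\alpha})$ of the integral, uniformly in $z$. Choose $\rho$ to make this fraction less than $\epsilon/2$.

## Appendix B: Density of the Hartree field

A sum $\xi$ of independent centered uniform variables has an even log-concave density $p$, because convolution preserves log-concavity [21]. If its variance is $v^2$, Hensley's inequality [22] gives

$$\max p=p(0)\le\frac1{\sqrt2\,v}.$$

Thus $\Pr(|\xi|\le v/4)\le0.36$, while Chebyshev's inequality gives $\Pr(|\xi|\le2v)\ge0.75$. The set $v/4<|\xi|\le2v$ has length $3.5v$ and probability at least $0.39$. Since $p$ is nonincreasing in $|\xi|$,

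$$p(x)\ge\frac1{10v}\qquad\text{for }|x|\le v/4.$$

For the field $\xi_e$ of Lemma 4,

$$v^2=\frac{V^2}3\sum_{j\in Z}n_j\big(|e-j|^{-2\alpha}+|e+1-j|^{-2\alpha}\big)\asymp V^2\sum_{j\le L}j^{-2\alpha}.$$

The upper bound is immediate. For $\alpha>1/2$, the lower bound comes from the occupied neighbor of $e$.

For $\alpha\le1/2$, every block has at least $m/3$ particles in $Z$. Hence $v^2\ge cV^2\sum_{j=m}^Lj^{-2\alpha}$, which is comparable to the full sum because $m\le L^{1/2}$. The same estimate holds for the couplings of a single site, as used in Sec. VI A.

We can therefore fix $c_0$ so that $12\sigma\le v\le C\sigma$. Then $p\ge c/\sigma$ on $[-3\sigma,3\sigma]$, which gives Eq. (12).

## References

[1] Y. Prasad, *Resonance statistics, Fock-space branching, and long-range pair networks in slowly varying interacting chains*, arXiv:2608.30761.

[2] Y. Prasad, *Hartree fragmentation and long-range pair networks in aperiodic chains*, arXiv:2608.30746.

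[3] B. L. Altshuler, Y. Gefen, A. Kamenev, and L. S. Levitov, Phys. Rev. Lett. **78**, 2803 (1997).

[4] D. M. Basko, I. L. Aleiner, and B. L. Altshuler, Ann. Phys. **321**, 1126 (2006).

[5] S. Roy, D. E. Logan, and J. T. Chalker, *Exact solution of a percolation analogue for the many-body localisation transition*, arXiv:1812.05115.

[6] S. Roy, J. T. Chalker, and D. E. Logan, Phys. Rev. B **99**, 104206 (2019).

[7] P. Prelovšek, M. Mierzejewski, J. Krsnik, and O. S. Barišić, Phys. Rev. B **103**, 045139 (2021).

[8] A. L. Burin, Phys. Rev. B **91**, 094202 (2015).

[9] N. Y. Yao *et al.*, Phys. Rev. Lett. **113**, 243002 (2014).

[10] I. V. Gornyi, A. D. Mirlin, D. G. Polyakov, and A. L. Burin, *Spectral diffusion and scaling of many-body delocalization transitions*, arXiv:1611.02681.

[11] K. S. Tikhonov and A. D. Mirlin, Phys. Rev. B **97**, 214205 (2018).

[12] M. Griniasty and S. Fishman, Phys. Rev. Lett. **60**, 1334 (1988).

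[13] S. Das Sarma, S. He, and X. C. Xie, Phys. Rev. B **41**, 5544 (1990).

[14] Z.-J. Li, Y.-T. Tu, and S. Das Sarma, Phys. Rev. B **112**, 014203 (2025).

[15] Y. Prasad and A. Garg, Phys. Rev. B **103**, 064203 (2021).

[16] P. Sollich and M. R. Evans, Phys. Rev. Lett. **83**, 3238 (1999).

[17] I. Hartarsky and C. Toninelli, *Kinetically constrained models*, arXiv:2412.13634.

[18] M. Jerrum and A. Sinclair, SIAM J. Comput. **18**, 1149 (1989).

[19] M. G. Krein and M. A. Rutman, Uspekhi Mat. Nauk **3**(1), 3 (1948).

[20] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).

[21] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).

[22] D. Hensley, Proc. Am. Math. Soc. **79**, 619 (1980).
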